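# Both Top Quarks Measure tan β in Charged Higgs Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $gb\to tH^-\to t\bar tb$, the polarization of the top quark from the Higgs decay measures $\tan\beta$. The top produced with the Higgs boson has been considered too weakly polarized for this purpose. We show that the loss comes from the choice of spin axis. Along a mirror image of the helicity axis, the leading-order analysing power is independent of parton densities and, for $m_{H^\pm}\ge2m_t$, positive at every energy and angle. We derive it in closed form with explicit lower bounds. For $m_{H^\pm}=800$ GeV it is 0.5–0.6 at representative energies, where the helicity basis gives about 0.1. We also obtain the Cramér–Rao limit on $\tan\beta$ from both tops and the $O(\alpha_s)$ correction to the decay polarization.

## 1. Introduction

A charged scalar would show that the 125 GeV boson belongs to a larger Higgs sector, and its coupling to top and bottom would be the next thing to measure. In the type-II two-Higgs-doublet model this coupling depends on $\tan\beta$. The production rate is stationary at intermediate $\tan\beta$ and gives little information there.

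Zhu [1], reporting work with Cao, Wan and Wang [2], showed that the top polarization in $H^-\to\bar tb$ covers this region. They found that the helicity of the associated top is diluted by a factor $\hat R_{\rm prod}$, which is below 0.5 in magnitude and changes sign with energy. Ref. [2] concluded that this top cannot measure $\tan\beta$, and Ref. [1] treats it as background. We show that it can, and that using it reduces the variance of the measurement for every $\tan\beta$.

Section 2 motivates the new axis, and Section 3 derives the spin states of both tops. Section 4 proves the bounds for proton collisions. Section 5 applies them to $\tan\beta$, and Section 6 concludes.

## 2. Motivation for a new spin axis

Huitu et al. [3] computed the tree-level spin density matrix of the associated top. They studied its helicity and a laboratory-frame lepton asymmetry, and found that near threshold the helicity asymmetry vanishes at $m_{H^\pm}=6m_t$. Later work treated the left-right asymmetry [4], NLO and shower effects [5], and further decay observables [6,7]. To our knowledge, none gives an axis with a guaranteed analysing power. The heavy region matters most, since $b\to s\gamma$ requires $m_{H^\pm}\gtrsim800$ GeV in type II [8].

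For a heavy Higgs boson, the top spin lies along the incoming gluon direction as seen in the top rest frame. Its projection on the top momentum changes sign with angle and largely averages away. We do not know which proton supplied the gluon, but the top prefers to travel along it. Weighting the two beams by these odds gives the axis used below.

The idea of adapting the spin axis to the process is due to Mahlon and Parke [9]. Our construction also uses the Collins–Soper frame [10] and optimal observables [11].

## 3. Charged Higgs couplings and top polarization

Write $m=m_t$ and $M=m_{H^\pm}>m$, and define

$$
\mathcal L=H^+\bar t\,(g_tP_L+g_bP_R)\,b+{\rm h.c.},\qquad 
D=\frac{|g_t|^2-|g_b|^2}{|g_t|^2+|g_b|^2}. \tag{1}
$$

In type II, $D=\tanh[2\ln(t_0/\tan\beta)]$. Here $t_0=\sqrt{m_t/m_b}$, with running masses at a common scale.

As in Refs. [1,2], we keep $m_b$ only in the coupling and treat production at leading order. We also take narrow widths. The two couplings then do not interfere, and parity exchanges their contributions. It suffices to calculate with $P_L$ and multiply the polarization by $D$.

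### 3.1 The spin vector

Consider $bg\to tH^-$ and $H^+\to t\bar bg$ together. Let $p,p_b,k$ be the top, bottom and gluon momenta, and set

$$
a=p_b\cdot k,\quad c=p\cdot k,\quad d=p\cdot p_b,\quad 
J=\frac{p_b}{a}-\frac pc,\quad \kappa=\frac1a\mp\frac1c .
$$

The upper sign is for production. By the Dirac equation, the two diagrams sum to

$$
\mathcal M\propto\bar u(p)\left[J\cdot\epsilon+\tfrac\kappa2\,{\not k}{\not\epsilon}\right]P_L\,\psi_b ,
$$

where $\psi_b$ is the bottom spinor. Since $J\cdot k=0$, the gluon polarizations can be summed with $-g^{\mu\nu}$. For top spin vector $s_t$ this gives $\sum|\mathcal M|^2\propto V\cdot(p+ms_t)$, with

$$
V=\mathcal E\,p_b+\kappa a\,J+\kappa\Big(\frac dc+\kappa a\Big)k,\qquad 
\mathcal E=-J^2=\frac{2d}{ac}-\frac{m^2}{c^2}. \tag{2}
$$

The scalar products are

$$
V\cdot k=a\mathcal E,\qquad V\cdot p_b=\kappa^2a^2,\qquad 
V\cdot p=\mathcal E(d+\kappa ac)+\kappa^2ac . \tag{3}
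$$

In the top rest frame the polarization is $D\vec R$, where $\vec R=-\vec V/V^0$. For production, Eq. (2) is a compact form of the density matrix of Ref. [3].

### 3.2 The associated top

In the $tH^-$ frame, let the top have velocity $v>0$ and make an angle $\theta$ with the gluon. Define

$$
x=v^2,\qquad \eta=\frac{E_H}{E_t}=\sqrt{1+\Big(\frac{M^2}{m^2}-1\Big)(1-x)},\qquad 
\zeta=\frac1{1+\eta}<\frac12,
$$

$$
z=\frac ca=\zeta(1-v\cos\theta),\qquad w=\frac da=2\zeta-z,
$$

$$
\mu=\frac{m^2}{\hat s}=\zeta^2(1-x),\qquad q=\frac{p_T^2}{\hat s}=zw-\mu .
$$

Equation (3) gives the angular distribution

$$
\frac{d\hat\sigma}{dz}\propto A(z)=V\cdot p=\frac{(1-z)^2}{z}-2(1-2\zeta)\frac q{z^2}. \tag{4}
$$

It also gives the projections on the parton directions in the top rest frame:

$$
-\vec R\cdot\hat k=1-\frac{4\mu q}{z^3A},\qquad 
-\vec R\cdot\hat p_b=1-\frac{2\mu(1-z)^2}{z^2wA}. \tag{5}
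$$

For $M/m\to\infty$ at fixed $v$, we have $A\simeq1/z$ and $\vec R\to-\hat k$. This is the behaviour described in Section 2.

### 3.3 The top from the decay

Measure the helicity in the Higgs rest frame. The tree-level result of Ref. [1] is $D_{\rm decay}=D$. With a massless $b$, the virtual correction is proportional to the Born amplitude. The wrong-helicity rate at $O(\alpha_s)$ therefore comes only from real emission.

Set $M=1$, $r=m/M$, $\Delta=1-r^2$ and $Q=p_b+k$. Define

$$
\omega=p\cdot Q=\frac\Delta2-a,\qquad \lambda=\sqrt{\omega^2-2ar^2},\qquad 
L=\ln\frac{\omega+\lambda}{\omega-\lambda}.
$$

The emission rate is

$$
\frac{d\Gamma}{\Gamma_0}=\frac{\alpha_sC_F}{\pi}\,\frac{2}{\Delta^2}\,V\cdot p\;da\,dc,\qquad |2c-\omega|\le\lambda .
$$

For the helicity-weighted rate, $V\cdot p$ is replaced by $(\omega V\cdot p-r^2V\cdot Q)/\lambda$. Integrating Eq. (3) over $c$ gives

$$
W_p=\int V\cdot p\,dc=\frac\Delta a(\omega L-2\lambda)+aL+2\lambda+\frac{\omega\lambda}{2a},
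$$

$$
W_Q=\int V\cdot Q\,dc=\Delta L-3\lambda+\frac{2a\lambda}{r^2}.
$$

Hence

$$
D_{\rm decay}=D\Big[1-\frac{\alpha_sC_F}{\pi}\phi\Big],\qquad 
\phi=\frac2{\Delta^2}\int_0^{(1-r)^2/2}\frac{da}{\lambda}\big[r^2W_Q-(\omega-\lambda)W_p\big]. \tag{6}
$$

Substitute $2a=(1-r\xi)(1-r/\xi)$ with $r\le\xi\le1$. Then $da/\lambda=d\xi/\xi$ and $L=\ln\frac{1-r\xi}{\xi(\xi-r)}$, so

$$
\begin{aligned}
\frac{\Delta^2\phi}{2}=\int_r^1d\xi\,\Big\{&L\Big[\frac{r^2(2+r^2)}{2\xi}-\frac{r\Delta^2}{1-r\xi}+\Pi'(\xi)\Big]\\
&+\frac r2\Big(\frac1{\xi^2}-1\Big)\Big[1-\frac{r^2}2-\frac{5r\xi}2-\frac r\xi+\frac{7\Delta r\xi}{2(1-r\xi)}\Big]\Big\}.
\end{aligned}
$$

Here $\Pi=(\xi-r)\big(\frac r2-\frac{7r^3}4+\frac{r^2\xi}4-\frac{r^2}{2\xi}\big)$. Integrating the $\Pi'$ term by parts makes it rational, with no boundary term. The remaining logarithmic integrals are

$$
J_1=\int_r^1\frac{L\,d\xi}{\xi}=\frac{\pi^2}6+\ln^2r+2{\rm Li}_2(-r),
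$$

$$
J_2=\int_r^1\frac{rL\,d\xi}{1-r\xi}=-\ln r\ln\Delta-{\rm Li}_2(r)-3{\rm Li}_2(-r).
$$

The result is

$$
\phi=\frac{r^2(2+r^2)}{\Delta^2}J_1-2J_2-\frac{(2+r^2)\ln(1+r)-r^2\ln r}{\Delta}+\frac{1+6r+10r^2}{2(1+r)^2}. \tag{7}
$$

There are two checks. First, $\phi(0)=1/2$ reproduces the anomalous helicity flip [12]. Second, Kadeer, Körner and Mauser [13] treated the crossed decay $t\to H^+b$. Take half the difference of the $O(\alpha_s)$ brackets in their Eqs. (38a) and (38b), without the $\ln\epsilon$ terms. Continued to $y=1/r>1$, its real part equals Eq. (7). The function is thus implicit in their work, and the derivation above establishes it for the heavy-Higgs decay.

For $m=173$ GeV, $\phi=0.11$ at $M=400$ GeV and $0.19$ at $M=800$ GeV. With $\alpha_s=0.1$ the depolarization is 0.5% and 0.8%. It exceeds $1-|D|$ once $\tan\beta$ differs from $t_0$ by more than a factor of about 4.5 and 4, respectively.

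## 4. Polarization of the associated top at the LHC

### 4.1 The mirror axis

Let $\hat k_1,\hat k_2$ be the beam directions in the top rest frame, and measure $\theta$ from beam 1. Define the orthogonal vectors

$$
\vec n_T=-\tfrac12(\hat k_1+\hat k_2),\qquad 
\vec n_L=-\tfrac12v\cos\theta\,(\hat k_1-\hat k_2).
$$

The helicity axis is along $\vec h=\vec n_T-\vec n_L$. We define the **mirror axis** by

$$
\vec n=\vec n_T+\vec n_L=-\frac{w\hat k_1+z\hat k_2}{z+w}. \tag{8}
$$

This is the helicity axis with its Collins–Soper longitudinal component reversed. Both vectors have length $v$. If the gluon comes from beam 1, Eq. (5) gives

$$
A(1-\vec h\cdot\vec R)=\frac\mu\zeta\,\frac{2q+(1-z)^2}{z^2},\qquad 
A(1-\vec n\cdot\vec R)=\frac\mu\zeta\Big[\frac{2qw}{z^3}+\frac{(1-z)^2}{zw}\Big]. \tag{9}
$$

Both $\vec n_T$ and $\vec n_L$ are unchanged under $\hat k_1\leftrightarrow\hat k_2$, $\theta\to\pi-\theta$. Fix $\hat s$ and the rapidity of the $tH$ system, and combine the angles $\theta$ and $\pi-\theta$. The $gb$ and $bg$ initial states then give identical projections on these vectors, so **the parton densities cancel**.

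Let $P_{\rm mir}(\hat s,\theta)$ be the average of $\vec n\cdot\vec R/v$ over this pair of angles, with weights $A(z)$ and $A(w)$. The observed polarization along the mirror axis is $DP_{\rm mir}$.

### 4.2 Bounds at each angle

**Result 1.** *If $M\ge2m$, then $P_{\rm mir}>0$ at every energy and angle. The condition on $M$ is sharp. Whenever $E_H\ge2E_t$,*

$$
P_{\rm mir}\ge v\,(1-2E_t/E_H). \tag{10}
$$

In particular, cuts on $\hat s$, the system rapidity or the top $p_T$ cannot cause a cancellation.

*Proof.* Put

$$
e=x\cos^2\theta,\qquad \tau=\vec n_T^{\,2}=\frac q{zw},\qquad 
f=\vec n_L^{\,2}=e(1-\tau),\qquad j=\tau-f .
$$

Then $x=\tau+f$ and $1-x=(1-\tau)(1-e)$. To symmetrize Eqs. (4) and (9), use

$$
zw=\zeta^2(1-e),\qquad z^2+w^2=2\zeta^2(1+e),\qquad z^4+w^4=2\zeta^4(1+6e+e^2).
$$

We find $A(z)+A(w)=2\zeta G/(1-e)$, where $G=\eta^2+3e-2(\eta-1)j>0$, and

$$
vP_{\rm mir}=1-\frac{2\tau(1-\tau)(1+6e+e^2)+(1-x)(\eta^2+e)}{G}.
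$$

Two rearrangements are useful:

$$
vP_{\rm mir}=x-\frac{2\eta(1-x)j+4\tau f(3+e)}{G}, \tag{11}
$$

$$
GvP_{\rm mir}=x(\eta-1)^2+4f(\eta-1)+\frac\nu2\big[\nu(1+6e+e^2)-(1-e^2)\big], \tag{12}
$$

where $\nu=1-2\tau$.

If $\nu\le0$, Eq. (12) is positive term by term, with the first term strictly so. Suppose $\nu>0$. Since $1+6e+e^2\ge(1-e)(1+7e)$ and $\nu(1-7\nu)\le1/28$, the last term is at least

$$
-(1-e)\big[\tau(1-2\tau)+e/56\big].
$$

For $M\ge2m$ we have $\eta^2\ge1+3(1-x)$, and so $\eta-1\ge1-x$. The first two terms are then at least

$$
(1-e)(1-\tau)^2\big[x(1-e)+4e\big]\ge(1-e)(1-\tau)^2(\tau+3e).
$$

The total is at least $(1-e)[\tau^3+(\frac34-\frac1{56})e]>0$.

By Eq. (11), the bound (10) is equivalent to

$$
\eta^2\big[x^2+2(1-x)f\big]-\eta\big[2xj+2\tau f(3+e)\big]+x(3e+2j)\ge0 .
$$

Now $3e+2j\ge x$, and

$$
2xj+2\tau f(3+e)\le2xj+8\tau f=\tfrac52x^2-\tfrac12(\tau-3f)^2 .
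$$

The left side is therefore at least $x^2(\eta-2)(\eta-\frac12)$, which is nonnegative for $\eta\ge2$.

Finally, at $\theta=\pi/2$ and $v\to0$, Eq. (11) gives $P_{\rm mir}/v\to1-2m/M$. This proves sharpness. ∎

### 4.3 The angular average

Define

$$
\Lambda_0(x)=\sum_{n\ge0}\frac{x^n}{2n+1}=\frac{{\rm artanh}\,v}{v},\qquad 
\Lambda_1(x)=\sum_{n\ge0}\frac{x^n}{2n+3}=\frac{\Lambda_0-1}{x},
$$

and $\mathcal I[F]=\frac1{2v}\int_{\zeta(1-v)}^{\zeta(1+v)}F\,dz$. All the integrals we need reduce by partial fractions to

$$
\mathcal I[1]=\mathcal I[\mu/z^2]=\zeta,\qquad 
\mathcal I[z]=\mathcal I[\mu^2/z^3]=\zeta^2,\qquad 
\mathcal I[1/z]=\mathcal I[1/w]=\Lambda_0 .
$$

Equations (4) and (9) give

$$
\begin{aligned}
S\equiv\mathcal I[A]&=(1-\zeta)^2+(1-4\zeta+8\zeta^2)(\Lambda_0-1),\\
\mathcal I[A(1-\vec h\cdot\vec R)]&=1-\zeta(1-x)\big[2(1-2\zeta)\Lambda_0+3\zeta\big],\\
\mathcal I[A(1-\vec n\cdot\vec R)]&=4\zeta^2+(1-x)\big[(1-2\zeta-6\zeta^2)\Lambda_0+3\zeta^2\big].
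\end{aligned}
$$

The helicity dilution factor of Ref. [1] and its mirror counterpart are therefore

$$
\hat R_{\rm prod}=\frac{vN_h}{S},\qquad \hat R_{\rm mir}=\frac{vN_n}{S}, \tag{13}
$$

with

$$
\begin{aligned}
N_h&=(1-2\zeta+4\zeta^2)\Lambda_1-2\zeta(1-2\zeta)\Lambda_0-3\zeta^2,\\
N_n&=(1-2\zeta-6\zeta^2)\Lambda_0+2\zeta(7\zeta-1)\Lambda_1+3\zeta^2 .
\end{aligned}
$$

Near threshold,

$$
\hat R_{\rm prod}\simeq v\Big(\frac13-\frac{2m}M\Big),\qquad 
\hat R_{\rm mir}\simeq v\Big(1-\frac{2m}{3M}\Big).
$$

The first expression reproduces the zero at $M=6m$ found in Ref. [3]. At that mass the second equals $8v/9$.

**Result 2.** *For every $M>m$ and every energy,*

$$
v\,\max\Big\{\frac15,\ 1-\frac{E_t}{E_H}\Big\}\le\hat R_{\rm mir}\le v. \tag{14}
$$

*If $M\ge\sqrt5\,m\simeq387$ GeV, then $\hat R_{\rm mir}>|\hat R_{\rm prod}|$ at every energy.*

*Proof.* Let

$$
X=\Lambda_0-1,\qquad 
Y=\Lambda_0-\Lambda_1-\frac23=\sum_{n\ge1}\frac{2x^n}{(2n+1)(2n+3)}\in\Big[0,\frac13\Big).
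$$

Then

$$
\delta\equiv1-\frac{\hat R_{\rm mir}}v=\frac{2\zeta\,[(1-\zeta)/3+(7\zeta-1)Y]}{(1-\zeta)^2+(1-4\zeta+8\zeta^2)X}. \tag{15}
$$

The numerator is linear in $Y$ and positive at $Y=0$ and $Y=1/3$, so $\delta\ge0$.

For the lower bound we need $\delta\le4/5$ and $\delta\le\zeta/(1-\zeta)=E_t/E_H$. If $\zeta\le1/7$, both follow from $\delta\le2\zeta/[3(1-\zeta)]$. Otherwise we bound $Y$ linearly in $X$ and use the fact that a ratio of sums of positive terms is at most the largest termwise ratio.

Comparing power series gives $Y\le\frac1{30}+\frac3{10}X$. Hence

$$
\delta\le\max\Big\{\frac{\zeta(3-\zeta)}{5(1-\zeta)^2},\ \frac{3\zeta(7\zeta-1)}{5(1-4\zeta+8\zeta^2)}\Big\}\le\frac\zeta{1-\zeta}.
$$

The last step uses $\zeta\le\frac12$ for the first entry and $61\zeta^2-44\zeta+8>0$ for the second.

Similarly,

$$
Y-\frac8{25}X\le\frac{2x}{75}-\frac{6x^2}{875}-\frac{22x^3}{1575}\le\frac{2x}{75}-\frac{x^3}{50}<\frac1{75}.
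$$

Hence

$$
\delta\le\max\Big\{\frac{4\zeta(4-3\zeta)}{25(1-\zeta)^2},\ \frac{16\zeta(7\zeta-1)}{25(1-4\zeta+8\zeta^2)}\Big\}\le\frac45 .
$$

Here the two conditions reduce to $(1-2\zeta)(5-4\zeta)\ge0$ and $(1-2\zeta)(5-6\zeta)\ge0$. This proves Eq. (14).

For the comparison with helicity, note first that

$$
N_n-N_h=\tfrac23(1-\zeta^2)+(1-10\zeta^2)Y>0,
$$

again by checking $Y=0$ and $Y=1/3$. Next,

$$
(N_n+N_h)/\zeta^2=(\eta-1)^2(\Lambda_0+\Lambda_1)-6\Lambda_0+14\Lambda_1 .
$$

For $M^2\ge5m^2$ we have $\eta^2\ge5-4x$, so $(\eta-1)^2\ge\frac25\eta^2-\frac23\ge\frac43-\frac85x$. Inserting this gives the lower bound $\sum c_nx^n$, with $c_0=4/9$ and

$$
c_n=\frac{46}{3(2n+3)}-\frac{94}{15(2n+1)}-\frac8{5(2n-1)},\qquad n\ge1 .
$$

We have $c_1=-28/45$ and $c_2>2/5$. All later coefficients are positive, because $(2n+3)c_n$ increases with $n$. The sum therefore exceeds $\frac49-\frac{28}{45}x+\frac25x^2$, which is positive. ∎

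These bounds hold at hadron level without a fit of parton densities. For example, any sample with $M\ge800$ GeV and $0.6\le v\le0.9$, integrated over angle, has mirror analysing power above 0.4.

## 5. Measuring tan β with both top quarks

At leading order, the spin of a leptonically decaying top enters its decay distribution only through the lepton direction $\hat\ell$ in its rest frame [14]. The Higgs boson is spinless, so the two top spins are independent at fixed kinematics. The normalized distribution of those kinematics does not depend on $D$. All dependence on $D$ is thus in the factor

$$
(1+D\,\vec{\mathcal R}\cdot\hat\ell)\,(1+D\cos\theta_{\rm hel}). \tag{16}
$$

Here $\theta_{\rm hel}$ is the decay angle used in Ref. [1]. The vector $\vec{\mathcal R}$ is $\vec R$ averaged over the two beam assignments, with weights $\mathcal L_{gb}A(z)$ and $\mathcal L_{bg}A(w)$, where $\mathcal L$ denotes the parton luminosities. Equation (16) also holds for the charge-conjugate process.

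The associated top supplies the estimator

$$
\hat D=\frac{3\sum_i\hat R_{{\rm mir},i}\;\hat n_i\cdot\hat\ell_i}{\sum_i\hat R_{{\rm mir},i}^2},\qquad \hat n=\vec n/v. \tag{17}
$$

With full angular acceptance it is unbiased for any parton densities. Its variance is at most $3/\sum_i\hat R_{{\rm mir},i}^2$.

One gains more by weighting $\vec n_L$ and $\vec n_T$ separately. Since they are orthogonal, the best combination at fixed $\hat s$ has squared analysing power

$$
R_2^2=\frac{\langle\vec n_L\cdot\vec R\rangle^2}{\langle\vec n_L^{\,2}\rangle}+\frac{\langle\vec n_T\cdot\vec R\rangle^2}{\langle\vec n_T^{\,2}\rangle}
=\frac{x^2}{4S^2}\Big[\frac{(N_n-N_h)^2}{x-\bar\tau}+\frac{(N_n+N_h)^2}{\bar\tau}\Big]. \tag{18}
$$

Here $\bar\tau=1-C/S$ and $C=\mathcal I[\mu A/(zw)]$, which evaluates to

$$
2C=1+(1-x)(1-4\zeta+2\zeta^2)\Lambda_0-\zeta(1-2\zeta)\big[1+x-(1-x)^2\Lambda_0\big].
$$

This family contains both axes, so $R_2\ge\max\{\hat R_{\rm mir},|\hat R_{\rm prod}|\}$ for all masses.

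**Table 1.** Values of Eqs. (13) and (18) for $m=173$ GeV. At $D=0$ and fixed $\hat s$, the last column is the factor by which the variance falls relative to the helicity analysis of the same tops.

| $M$ [GeV] | $v$ | $\sqrt{\hat s}$ [GeV] | $\hat R_{\rm prod}$ | $\hat R_{\rm mir}$ | $R_2$ | $R_2^2/\hat R_{\rm prod}^2$ |
|---|---|---|---|---|---|---|
| 400 | 0.6 | 637 | −0.30 | 0.37 | 0.55 | 3.4 |
| 400 | 0.8 | 750 | −0.27 | 0.39 | 0.54 | 4.0 |
| 400 | 0.9 | 933 | −0.07 | 0.37 | 0.41 | 32 |
| 800 | 0.6 | 1027 | −0.08 | 0.50 | 0.55 | 53 |
| 800 | 0.8 | 1121 | −0.11 | 0.61 | 0.68 | 36 |
| 800 | 0.9 | 1273 | −0.08 | 0.59 | 0.65 | 60 |

**Result 3.** *At leading order and with full angular acceptance, the Fisher information on $D$ carried by one leptonic top is*

$$
I_{\rm dec}=\Lambda_1(D^2),\qquad 
I_{\rm ass}=\big\langle\mathcal R^2\Lambda_1(D^2\mathcal R^2)\big\rangle, \tag{19}
$$

*for the decay top and the associated top respectively. For all parton densities,*

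$$
\rho\equiv\langle\mathcal R^2\rangle\ge\langle R_2^2\rangle\ge\langle\hat R_{\rm mir}^2\rangle .
$$

*With $N$ leptonic tops of each kind, the likelihood fit asymptotically attains the Cramér–Rao limit*

$$
\frac{\Delta\tan\beta}{\tan\beta}=\frac1{2(1-D^2)\sqrt{N(I_{\rm dec}+I_{\rm ass})}}. \tag{20}
$$

*For every $\tan\beta$, its variance is smaller than that of the estimator $3\langle\cos\theta_{\rm hel}\rangle$ of Ref. [1] by at least the factor $1+\rho$.*

*Proof.* Equation (19) follows from Eq. (16) and

$$
\frac12\int_{-1}^1\frac{u^2\,du}{1+tu}=\Lambda_1(t^2).
$$

The two informations add because Eq. (16) is a product. Equation (20) then follows from $dD/d\ln\tan\beta=-2(1-D^2)$. The bound on $\rho$ is the Cauchy–Schwarz inequality at fixed $\hat s$, applied to the optimal combination of $\vec n_L$ and $\vec n_T$.

The estimator of Ref. [1] has variance $(3-D^2)/N$. The series for $\Lambda_1$ and $\langle\mathcal R^4\rangle\ge\rho^2$ give

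$$
(3-D^2)I_{\rm dec}\ge1+\tfrac4{15}D^2,\qquad 
I_{\rm ass}\ge\tfrac13\rho+\tfrac15D^2\rho^2 .
$$

Therefore

$$
(3-D^2)(I_{\rm dec}+I_{\rm ass})\ge1+\rho+D^2\Big(\frac4{15}-\frac\rho3+\frac25\rho^2\Big)\ge1+\rho .\qquad∎
$$

The mirror axis is asymptotically optimal. For equal luminosities and $M/m\to\infty$ at fixed $v$,

$$
\vec{\mathcal R}\to-\frac{\hat k_1/z+\hat k_2/w}{1/z+1/w}=\vec n .
$$

In this limit no axis does better, and the upper bound in Eq. (14) is reached.

QCD $t\bar t$+jets production conserves parity. With full decay-angle acceptance it therefore gives zero mean for $\hat n\cdot\hat\ell$ and $\hat h\cdot\hat\ell$. At $D=0$ it multiplies the variances for both axes by the same factor, so the gain $\hat R_{\rm mir}^2/\hat R_{\rm prod}^2$ does not depend on the background level.

## 6. Conclusion and discussion

The associated top quark does measure $\tan\beta$. Its polarization along the mirror axis is independent of parton densities and has a fixed sign for $M\ge2m$. For $M\ge\sqrt5\,m$ its angular average exceeds the helicity polarization at every energy.

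At the 800 GeV points of Table 1, the associated top gives 36–60 times the information of its angle-averaged helicity. Adding it to the measurement of Ref. [1] reduces the variance by at least a factor 1.30–1.46 at those points. It also works when the Higgs boson decays to another reconstructible final state, where no decay top is available. Laboratory-frame asymmetries and multivariate observables built from this top's leptonic decay cannot exceed the information $I_{\rm ass}$.

The production results hold at leading order, with an initial-state $b$ quark and ideal reconstruction. We have made no detector simulation, and cuts on the top decay products will require acceptance corrections. Reference [5] found its laboratory-frame polarization observables robust at NLO, but the NLO correction to the mirror-axis polarization remains to be calculated.
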